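\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CB}{\mathbb{B}}
\newcommand{\CR}{\mathbb{R}}
\newcommand{\CN}{\mathbb{N}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
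\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\qv}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Martingale problems via one orthogonal projection]{Martingale Problems on Banach Spaces via One Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kunze's theorem that the laws of the weak solutions of a semilinear stochastic evolution equation on a separable Banach space are exactly the solutions of its local martingale problem. The driving noise is recovered by a single orthogonal projection in the Hilbert space of predictable integrands. No representation theorem for cylindrical martingales is invoked and the diffusion coefficient is never inverted. We also give a short proof of the strong Markov property for well-posed equations.
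\end{abstract}

\maketitle

\section{Introduction}

Since the work of Stroock and Varadhan \cite{sv}, it has been standard to study a stochastic differential equation through its martingale problem. Kunze \cite{kunze} showed that this is possible for equations
\begin{equation}\label{eq.sde}
dX(t)=\big[AX(t)+F(X(t))\big]\,dt+G(X(t))\,dW_H(t)
\end{equation}
on an arbitrary separable Banach space, where $A$ generates a strongly continuous semigroup and $F$, $G$ are merely measurable and bounded on bounded sets. His main result \cite[Theorem 3.6]{kunze} identifies the laws of the analytically weak solutions of \eqref{eq.sde} with the solutions of a local martingale problem. From it he derives that well-posed equations have strong Markov solutions \cite[Theorem 4.2]{kunze}. The purpose of this article is to prove both results, under the same hypotheses, by simpler means.

The difficult part of the correspondence is the construction of $W_H$ from a solution of the martingale problem. In \cite{kunze} this is delegated to Ondrej\'at's representation theorem for cylindrical local martingales \cite{ond05,ond07}, on which the extension to L\'evy noise by Criens \cite{criens} also relies. The proof of that theorem, a version of which can be found in \cite{yar}, has several stages. One develops a stochastic integral with respect to a cylindrical martingale and a measurable functional calculus for operator-valued processes. One then inverts the covariance operator on countably many spectral subspaces and sums the resulting integrals. Finally, one passes from Hilbert to Banach spaces by approximation. The recent representation theorem for martingale-valued measures in \cite{ccfm} likewise rests on an integration theory built for the purpose.

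None of these stages is needed here. The martingale problem prescribes what the integral of $G(X)^*x^*$ up to a stopping time has to be. This prescription is an isometry $J$, defined on a closed subspace of the space of square integrable predictable processes. If $\Pi$ is the orthogonal projection onto that subspace and $B_H$ is an independent cylindrical Wiener process, then
\begin{equation}\label{eq.formula}
I\Phi:=J\Pi\Phi+\int_0^{\cdot}(\Phi-\Pi\Phi)\,dB_H
\end{equation}
is an isometry on the whole space, and it commutes with stopping. Every such isometry is the It\^o integral of a cylindrical Wiener process, and this process is the one we are looking for. The Banach space plays no role in the construction.

Several ingredients are classical. Supplying missing noise from an independent Brownian motion goes back to Doob \cite{doob}. Stable subspaces of martingales, and the proof of L\'evy's characterization by exponential martingales, come from Kunita and Watanabe \cite{kw}. The closest construction known to us is that of Le Jan and Raimond \cite[Section 3]{ljr} for symmetric diffusions. They obtain one part of the noise from the Riesz theorem in a Hilbert space of martingale additive functionals, and complete it using the density matrix of its covariations. In \eqref{eq.formula} the completion, too, is carried out at the level of the Hilbert space, so that no operator-valued process has to be constructed.

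Section \ref{sect.stopping} contains this construction, and Section \ref{sect.sde} deduces the correspondence, Theorem \ref{t.main}. Up to that point we use only Hilbert space geometry and basic It\^o calculus, as in \cite[Chapter IV]{ry}. In Section \ref{sect.markov} we obtain the strong Markov property by the conditioning argument of Stroock and Varadhan. The simplification there lies in the reduction to countably many test functions: using products in place of squares removes the convexity argument of \cite[Lemma 4.1]{kunze}.

\section{Stochastic integrals and stopping}\label{sect.stopping}

Throughout, $H$ is a real separable Hilbert space with inner product $[\cdot,\cdot]_H$ and orthonormal basis $(h_k)$. A \emph{stochastic basis} $(\Omega,\Sigma,\FF,\Prob)$, $\FF=(\cF_t)_{t\ge0}$, is always assumed to satisfy the usual conditions. We write $\qv{M,N}$ for the covariation of two continuous local martingales, and $\qv{M}:=\qv{M,M}$.

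An \emph{$H$-cylindrical Wiener process} is a linear isometry $W_H:L^2(0,\infty;H)\to L^2(\Omega)$ such that each $W_H(u)$ is centered Gaussian, is $\cF_t$-measurable if $u$ vanishes on $(t,\infty)$, and is independent of $\cF_t$ if $u$ vanishes on $(0,t)$. We put $W_H(t)h:=W_H(\one_{(0,t]}h)$. For a predictable $H$-valued process $\Phi$ with locally square integrable paths, the It\^o integral
\[
\Phi\cdot W_H:=\sum_k\int_0^{\cdot}[\Phi(s),h_k]_H\,dW_H(s)h_k
\]
is a continuous local martingale with quadratic variation $\int_0^\cdot\|\Phi(s)\|_H^2\,ds$.

We fix a stochastic basis and work with two Hilbert spaces. The first, $\cH$, consists of the predictable elements of $L^2((0,\infty)\times\Omega;H)$. The second, $\cM$, consists of the continuous $L^2$-bounded martingales starting at $0$, with inner product
\[
(M,N)_{\cM}:=\expect\, M_\infty N_\infty=\expect\,\qv{M,N}_\infty .
\]
For a stopping time $\tau$ with values in $[0,\infty]$, we stop integrands and martingales by
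\[
\Phi^\tau:=\one_{(0,\tau]}\Phi,\qquad N^\tau:=N_{\cdot\wedge\tau}.
\]
These operations are contractions on $\cH$ and $\cM$, and $\Phi\mapsto\Phi^\tau$ is self-adjoint. A map $I$ \emph{commutes with stopping} if $I(\Phi^\tau)=(I\Phi)^\tau$ for all $\tau$ and all $\Phi$ in its domain. The It\^o integral is an isometry from $\cH$ to $\cM$ with this property. The converse holds as well.

\begin{lem}\label{l.isometry}
Let $I:\cH\to\cM$ be a linear isometry which commutes with stopping. Then $W_H(u):=(Iu)_\infty$, $u\in L^2(0,\infty;H)$, defines an $H$-cylindrical Wiener process, and $I\Phi=\Phi\cdot W_H$ for all $\Phi\in\cH$.
\end{lem}

\begin{proof}
Clearly $W_H$ is a linear isometry. Fix $u$ and put $N:=Iu$ and $v(t):=\int_0^t\|u(s)\|_H^2\,ds$. For every stopping time $\tau$,
\[
\expect N_\tau^2=\|N^\tau\|_{\cM}^2=\|u^\tau\|_{\cH}^2=\expect\, v(\tau).
\]
Applying this to the constant time $s$ and to
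\begin{equation}\label{eq.twovalued}
\tau=t\one_\Gamma+s\one_{\Gamma^c},\qquad s<t,\quad \Gamma\in\cF_s,
\end{equation}
we see that $N^2-v$ is a martingale, i.e.\ $\qv{N}=v$. By It\^o's formula, $\exp(i\lambda N+\lambda^2v/2)$ is a local martingale for $\lambda\in\CR$. It is bounded, whence
\[
\expect\big[e^{i\lambda(N_\infty-N_t)}\,\big|\,\cF_t\big]=e^{-\lambda^2(v(\infty)-v(t))/2}.
\]
Thus $N_\infty-N_t$ is centered Gaussian and independent of $\cF_t$. As $I$ commutes with stopping, we have
\begin{equation}\label{eq.Nt}
N_t=W_H(\one_{(0,t]}u),\qquad N_\infty-N_t=W_H(\one_{(t,\infty)}u).
\end{equation}
It follows that $W_H$ is an $H$-cylindrical Wiener process.

By \eqref{eq.Nt}, the isometries $I$ and $\Phi\mapsto\Phi\cdot W_H$ agree on $\one_{(0,T]}h$ for $T>0$ and $h\in H$. Both commute with stopping, so they agree on $\one_{(0,\tau]}h$ for all bounded stopping times $\tau$. Taking $\tau$ as in \eqref{eq.twovalued} and subtracting $\one_{(0,s]}h$, we find that they agree on the processes $\one_{(s,t]\times\Gamma}\,h$. These span a dense subspace of $\cH$.
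\end{proof}

In the next result the index set $\Lambda$ is arbitrary.

\begin{prop}\label{p.rep}
For $j\in\Lambda$, let $M_j$ be a continuous local martingale starting at $0$ and let $g_j$ be a predictable $H$-valued process with locally square integrable paths. Let $B_H$ be an $H$-cylindrical Wiener process. Assume that, for all $j,l\in\Lambda$ and all $k$,
\begin{equation}\label{eq.brackets}
\qv{M_j,M_l}=\int_0^\cdot[g_j(s),g_l(s)]_H\,ds\qquad\text{and}\qquad\qv{M_j,B_H(\cdot)h_k}=0 .
\end{equation}
Then there is an $H$-cylindrical Wiener process $W_H$ on the same stochastic basis such that $M_j=g_j\cdot W_H$ for all $j\in\Lambda$.
\end{prop}

\begin{proof}
Let $\cK$ be the closed linear span of those stopped processes $g_j^\sigma$ which belong to $\cH$. If $g_j^\sigma,g_l^\tau\in\cH$, then the first identity in \eqref{eq.brackets} gives $M_j^\sigma,M_l^\tau\in\cM$ and
\[
(M_j^\sigma,M_l^\tau)_{\cM}=\expect\,\qv{M_j,M_l}_{\sigma\wedge\tau}=(g_j^\sigma,g_l^\tau)_{\cH}.
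\]
Hence $g_j^\sigma\mapsto M_j^\sigma$ is well defined and extends to a linear isometry $J:\cK\to\cM$. Since $(g_j^\sigma)^\tau=g_j^{\sigma\wedge\tau}$ and $(M_j^\sigma)^\tau=M_j^{\sigma\wedge\tau}$, the space $\cK$ is invariant under stopping and $J$ commutes with stopping. Stopping is self-adjoint on $\cH$, so it leaves $\cK^\perp$ invariant too. Therefore it commutes with the orthogonal projection $\Pi$ onto $\cK$. Consequently
\[
I\Phi:=J\Pi\Phi+(\Phi-\Pi\Phi)\cdot B_H
\]
defines a linear map $I:\cH\to\cM$ which commutes with stopping.

By the second identity in \eqref{eq.brackets}, each of the martingales $M_j^\sigma$ above, and thus the whole range of $J$, is orthogonal in $\cM$ to every integral $\Psi\cdot B_H$ with $\Psi\in\cH$. Hence
\[
\|I\Phi\|_{\cM}^2=\|\Pi\Phi\|_{\cH}^2+\|\Phi-\Pi\Phi\|_{\cH}^2=\|\Phi\|_{\cH}^2 .
\]
By Lemma \ref{l.isometry}, $I$ is the It\^o integral of an $H$-cylindrical Wiener process $W_H$. Given $j$, put $\sigma_n:=\inf\{t:\int_0^t\|g_j(s)\|_H^2\,ds\ge n\}$. Then $g_j^{\sigma_n}\in\cK$, so that
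\[
M_j^{\sigma_n}=J(g_j^{\sigma_n})=I(g_j^{\sigma_n})=(g_j\cdot W_H)^{\sigma_n}.
\]
As $\sigma_n\uparrow\infty$, the proof is complete.
\end{proof}

\section{Weak solutions and the local martingale problem}\label{sect.sde}

From now on we work in the setting of \cite[Hypothesis 3.1]{kunze}.

\begin{hyp}\label{hyp}
The operator $A$ generates a strongly continuous semigroup on a real separable Banach space $\tilde E$. A second separable Banach space $E$ satisfies $D(A)\subset E\subset\tilde E$, both inclusions being continuous and dense. The maps $F:E\to\tilde E$ and $G:E\to\cL(H,\tilde E)$ are bounded on bounded sets, and $F$ and $G(\cdot)h$, $h\in H$, are strongly measurable.
\end{hyp}

For $x\in E$ and $x^*\in D(A^*)\subset\tilde E^*$ we abbreviate
\[
b(x,x^*):=\dual{x}{A^*x^*}+\dual{F(x)}{x^*}.
\]
The map $x\mapsto G(x)^*x^*\in H$ is Borel, because its coordinates $\dual{G(x)h_k}{x^*}$ are. Hence, if $X$ is a continuous adapted $E$-valued process, then $G(X)^*x^*$ is predictable and has locally bounded paths.

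\begin{defn}
A \emph{weak solution} of \eqref{eq.sde} consists of a stochastic basis, an $H$-cylindrical Wiener process $W_H$ on it, and a continuous adapted $E$-valued process $X$ such that for every $x^*\in D(A^*)$, almost surely,
\begin{equation}\label{eq.weak}
\dual{X_t}{x^*}-\dual{X_0}{x^*}-\int_0^t b(X_s,x^*)\,ds=\big((G(X)^*x^*)\cdot W_H\big)_t,\qquad t\ge0.
\end{equation}
\end{defn}

Let $\cC$ be the Polish space $C([0,\infty);E)$, with Borel $\sigma$-algebra $\cB$ and canonical filtration $\CB=(\cB_t)$, $\cB_t:=\sigma(\bx_s:s\le t)$. The class $\cD$ of test functions consists of all
\[
f=\varphi(\dual{\cdot}{x_1^*},\dots,\dual{\cdot}{x_d^*}),\qquad d\in\CN,\quad \varphi\in C^2(\CR^d),\quad x_1^*,\dots,x_d^*\in D(A^*).
\]
For such $f$ we set
\[
\cL f(x):=\sum_{k=1}^d b(x,x_k^*)\,\partial_k\varphi+\frac12\sum_{k,l=1}^d[G(x)^*x_k^*,G(x)^*x_l^*]_H\,\partial_k\partial_l\varphi ,
\]
the derivatives being evaluated at $(\dual{x}{x_1^*},\dots,\dual{x}{x_d^*})$, and
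\[
\bM^f_t(\bx):=f(\bx_t)-f(\bx_0)-\int_0^t\cL f(\bx_s)\,ds,\qquad \bx\in\cC .
\]
The restriction of $\cL$ to the functions $\dual{\cdot}{x^*}$ and $\dual{\cdot}{x^*}^2$, $x^*\in D(A^*)$, is denoted by $\cL^{\min}$. A probability measure $\PP$ on $\cC$ \emph{solves the local martingale problem} for $\cL$, resp.\ $\cL^{\min}$, if $\bM^f$ is a local $\CB$-martingale under $\PP$ for every $f$ in the domain of that operator.

\begin{rem}\label{r.local}
The $\CB$-stopping times $\tau_n(\bx):=\inf\{t\ge0:\|\bx_t\|\ge n\}$ increase to $\infty$. For $f\in\cD$, both $f$ and $\cL f$ are bounded on bounded sets. Hence $\bM^f_{\cdot\wedge\tau_n}$, which vanishes if $\|\bx_0\|\ge n$, is bounded on $[0,T]\times\cC$ for each $T$. So, for a continuous process $X$ adapted to any filtration, $\bM^f(X)$ is a local martingale if and only if all the processes $\bM^f_{\cdot\wedge\tau_n}(X)$ are martingales. In particular, $\bM^f$ is a local $\CB$-martingale under $\PP$ if and only if $\int Z\,d\PP=0$ for all the bounded Borel functions
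\begin{equation}\label{eq.Z}
Z=\one_\Gamma\big(\bM^f_{t\wedge\tau_n}-\bM^f_{s\wedge\tau_n}\big),\qquad n\in\CN,\quad s<t,\quad\Gamma\in\cB_s .
\end{equation}
\end{rem}

We can now prove the correspondence \cite[Theorem 3.6 and Corollary 3.7]{kunze}.

\begin{thm}\label{t.main}
For a probability measure $\PP$ on $\cC$, the following are equivalent.
\begin{enumerate}
\item $\PP$ is the law of a weak solution of \eqref{eq.sde}.
\item $\PP$ solves the local martingale problem for $\cL$.
\item $\PP$ solves the local martingale problem for $\cL^{\min}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2): Let $X$ be a weak solution and $f\in\cD$. By \eqref{eq.weak}, the processes $\dual{X}{x_k^*}$ are continuous semimartingales with drifts $\int_0^\cdot b(X_s,x_k^*)\,ds$ and covariations $\int_0^\cdot[G(X_s)^*x_k^*,G(X_s)^*x_l^*]_H\,ds$. It\^o's formula shows that $\bM^f(X)$ is a local $\FF$-martingale. Since $\{X\in\Gamma\}\in\cF_s$ for $\Gamma\in\cB_s$, Remark \ref{r.local} gives $\expect Z(X)=0$ for all $Z$ in \eqref{eq.Z}, and thus (2).

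(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1): Let $(\Omega',\Sigma',\Prob')$ carry independent standard Brownian motions $\beta_k$, one for each $h_k$, with joint natural filtration $(\cF_t')$. We equip $\Omega:=\cC\times\Omega'$ with the completion of $\PP\otimes\Prob'$ and with the usual augmentation $\FF$ of $(\cB_t\otimes\cF_t')$. The process $X(\bx,\omega'):=\bx$ has law $\PP$.

The product of a continuous martingale on $\cC$ and a continuous martingale on $\Omega'$ is a $(\cB_t\otimes\cF_t')$-martingale by independence, and hence an $\FF$-martingale by path continuity. We apply this with first factor $1$ or $\bM^f_{\cdot\wedge\tau_n}$, where $f\in D(\cL^{\min})$, and second factor $1$, $\beta_k$ or $\beta_k\beta_l-\delta_{kl}t$. It follows that $\bM^f(X)$ is a local $\FF$-martingale with $\qv{\bM^f(X),\beta_k}=0$. It also follows, by L\'evy's theorem, that the $\beta_k$ define an $H$-cylindrical Wiener process $B_H$ with respect to $\FF$, with $B_H(\cdot)h_k=\beta_k$.

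For $x^*\in D(A^*)$ and $f:=\dual{\cdot}{x^*}$, put $M_{x^*}:=\bM^f(X)$ and $g_{x^*}:=G(X)^*x^*$. Note that $M_{x^*}$ is the left-hand side of \eqref{eq.weak}. As $\cL(f^2)=2f\cL f+\|G(\cdot)^*x^*\|_H^2$, It\^o's formula for $f(X)^2$ reads
\[
\bM^{f^2}(X)-2\int_0^\cdot f(X_s)\,dM_{x^*}(s)=\qv{M_{x^*}}-\int_0^\cdot\|g_{x^*}(s)\|_H^2\,ds .
\]
The left-hand side is a continuous local martingale starting at $0$, and the right-hand side has locally finite variation. Hence both vanish. Since $M_{x^*}$ and $g_{x^*}$ are linear in $x^*$, polarization yields \eqref{eq.brackets} with $\Lambda=D(A^*)$. Proposition \ref{p.rep} provides $W_H$ with $M_{x^*}=g_{x^*}\cdot W_H$ for all $x^*\in D(A^*)$, which is \eqref{eq.weak}.
\end{proof}

\section{Well-posedness and the strong Markov property}\label{sect.markov}

Equation \eqref{eq.sde} is called \emph{well-posed} if for each $x\in E$ the local martingale problem for $\cL$ has exactly one solution $\PP_x$ with $\PP_x(\bx_0=x)=1$. In order to condition solutions, we first describe them by countably many equations.

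\begin{lem}\label{l.count}
There is a countable set $\cZ$ of functions of the form \eqref{eq.Z}, with $f\in\cD$, such that $\PP$ solves the local martingale problem for $\cL$ if and only if $\int Z\,d\PP=0$ for all $Z\in\cZ$.
\end{lem}

\begin{proof}
As $\tilde E$ is separable, bounded subsets of $\tilde E^*\times\tilde E^*$ are separable and metrizable in the weak$^*$ topology. We apply this to the intersections of the graph of $A^*$ with the balls of integer radius. This gives a countable set $D\subset D(A^*)$ such that for each $x^*\in D(A^*)$ there are $x_i^*\in D$ with $x_i^*\to x^*$ and $A^*x_i^*\to A^*x^*$, boundedly and weak$^*$.

Let $\cZ$ consist of the functions \eqref{eq.Z} in which $s,t$ are rational, $\Gamma$ belongs to a fixed countable algebra generating $\cB_s$, and $f$ is one of
\[
f_{x^*}:=\dual{\cdot}{x^*},\qquad f_{x^*,y^*}:=\dual{\cdot}{x^*}\dual{\cdot}{y^*},\qquad x^*,y^*\in D .
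\]
By Remark \ref{r.local}, every solution annihilates $\cZ$.

Conversely, suppose that $\PP$ annihilates $\cZ$. By a monotone class argument and path continuity, $\int Z\,d\PP=0$ for these $f$ and all $n,s,t,\Gamma$. We have $\cL f_{x^*}=b(\cdot,x^*)$ and
\[
\cL f_{x^*,y^*}(x)=\dual{x}{x^*}\,b(x,y^*)+\dual{x}{y^*}\,b(x,x^*)+\dual{G(x)G(x)^*y^*}{x^*}.
\]
Thus, if $y^*$ is kept fixed and $x^*$ is approximated by $x_i^*$ as above, then the test functions and their images under $\cL$ converge pointwise and are uniformly bounded on bounded sets. By dominated convergence, the equations $\int Z\,d\PP=0$ extend to all $x^*\in D(A^*)$ and $y^*\in D$. Repeating the argument in the variable $y^*$, we extend them to all $x^*,y^*\in D(A^*)$. Hence $\PP$ solves the local martingale problem for $\cL^{\min}$, and Theorem \ref{t.main} applies.
\end{proof}

We use two standard facts from descriptive set theory. A map between Polish spaces is Borel if its graph is Borel \cite[Theorem 14.12]{kechris}. Moreover, the space $\cP(\cC)$ of probability measures on $\cC$ is Polish in the weak topology, and $\PP\mapsto\int Z\,d\PP$ is Borel on it for every bounded Borel function $Z$ \cite[Section 17.E]{kechris}. The following result contains \cite[Theorem 4.2]{kunze}.

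\begin{thm}\label{t.markov}
Assume that \eqref{eq.sde} is well-posed.
\begin{enumerate}
\item The map $x\mapsto\PP_x(\Gamma)$ is Borel for each $\Gamma\in\cB$.
\item For every weak solution $X$, every almost surely finite $\FF$-stopping time $\rho$ and every $\Gamma\in\cB$,
\[
\Prob(X_{\rho+\cdot}\in\Gamma\mid\cF_\rho)=\PP_{X_\rho}(\Gamma)\quad\text{almost surely.}
\]
\item For every probability measure $\mu$ on $E$, the measure $\PP_\mu:=\int\PP_x\,\mu(dx)$ is the unique solution of the local martingale problem for $\cL$ with initial distribution $\mu$.
\item The operators $\cT(t)f(x):=\int f(\bx_t)\,d\PP_x$ form a transition semigroup on the bounded Borel functions on $E$. Every weak solution, and the coordinate process under every $\PP_\mu$, is a strong Markov process with transition semigroup $\cT$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By well-posedness and Lemma \ref{l.count}, the graph of $x\mapsto\PP_x$ is
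\[
\Big\{(x,\PP)\in E\times\cP(\cC):\ \PP\circ\bx_0^{-1}=\delta_x\ \text{ and }\int Z\,d\PP=0\text{ for all }Z\in\cZ\Big\}.
\]
The first condition is closed, and the others are countably many Borel conditions. Hence $x\mapsto\PP_x$ is Borel.

(2) The process $Y:=X_{\rho+\cdot}$ is adapted to $(\cF_{\rho+t})_{t\ge0}$. Let $f\in\cD$, $N:=\bM^f(X)$ and $\sigma_m:=\tau_m(X)\wedge m$. By the first part of the proof of Theorem \ref{t.main}, $N^{\sigma_m}$ is a bounded martingale. By optional sampling,
\[
\bM^f_{t\wedge(\sigma_m-\rho)^+}(Y)=N^{\sigma_m}_{\rho+t}-N^{\sigma_m}_\rho
\]
is an $(\cF_{\rho+t})$-martingale. The times $(\sigma_m-\rho)^+$ are $(\cF_{\rho+t})$-stopping times increasing to $\infty$, so $\bM^f(Y)$ is a local martingale for this filtration. Remark \ref{r.local} now gives $\expect[Z(Y)\mid\cF_\rho]=0$ for all $Z\in\cZ$.

Let $\QQ_\omega$ be a regular conditional distribution of the $\cC$-valued random variable $Y$ given $\cF_\rho$. Since $\cZ$ is countable, $\QQ_\omega$ annihilates $\cZ$ for almost all $\omega$. Since $Y_0=X_\rho$ is $\cF_\rho$-measurable and $E$ is separable, $\QQ_\omega(\bx_0=X_\rho(\omega))=1$ for almost all $\omega$. By Lemma \ref{l.count} and well-posedness, $\QQ_\omega=\PP_{X_\rho(\omega)}$ almost surely.

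(3) The measure $\PP_\mu$ has initial distribution $\mu$ and annihilates $\cZ$, so it is a solution. By Theorem \ref{t.main}, any solution with initial distribution $\mu$ is the law of a weak solution. Taking $\rho=0$ and expectations in (2), we see that this law is $\PP_\mu$.

(4) By (1), $\cT(t)$ is given by a Markov kernel, and $\cT(0)$ is the identity. By (2), every weak solution satisfies
\begin{equation}\label{eq.smp}
\expect[f(X_{\rho+t})\mid\cF_\rho]=(\cT(t)f)(X_\rho).
\end{equation}
For a weak solution with law $\PP_x$ and $\rho=s$, taking expectations gives $\cT(s+t)f(x)=\cT(s)\cT(t)f(x)$. Finally, realize $\PP_\mu$ on $\cC\times\Omega'$ as in the proof of Theorem \ref{t.main}. There a $\CB$-stopping time $\rho$ is an $\FF$-stopping time and $\cB_\rho\subset\cF_\rho$. Conditioning \eqref{eq.smp} on $\cB_\rho$ yields the strong Markov property of the coordinate process.
\end{proof}

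\end{document}
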